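\documentclass[reqno]{article}
\usepackage{amsmath,amssymb}
\newcommand\pa{\partial}
\newcommand\cN{{\mathcal N}}
\newcommand\cE{{\mathcal E}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cT{{\mathcal T}}
\newcommand\Pf{\operatorname{Pf}}
\newcommand\dv{\operatorname{div}}
\newtheorem{result}{Result}

\begin{document}

\title{Weyl-Invariant Light-Like Branes without Symmetry:\\
Horizons, Symplectic Topology and Rotating Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weyl-invariant light-like (\textsl{WILL}) branes are known to occupy black hole
horizons when both the background and the embedding are taken to be symmetric.
We solve their equations of motion in codimension one, for every even $p$, in an
arbitrary background and with no ansatz. In $D=4$, under the null energy
condition, the closed \textsl{WILL}-membranes are precisely the non-expanding
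horizons with orientable cross-section. For $p\geq4$ a non-expanding horizon
with compact cross-section carries a \textsl{WILL}-brane if and only if the
cross-section admits a symplectic form, whatever its metric. In particular,
spherical horizons never do. We also reduce the coupled
Einstein-Maxwell-\textsl{WILL}-membrane system, without symmetry, to necessary
and sufficient junction conditions. These yield stationary membranes of positive
tension on the horizon of every subextremal, rotating and charged Kerr-Newman
exterior, with an exact interior solution in a layer behind the horizon.
\end{abstract}

\section{Introduction}

Integration measures built from auxiliary scalar fields were developed in
gravity \cite{TMT} and later carried over to strings and branes, where they make
the tension dynamical. Guendelman, Kaganovich, Nissimov and Pacheva combined such
a measure with a square-root Maxwell term and obtained Weyl-invariant $p$-branes
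which are light-like for even $p$ \cite{source}. Their main result is that a
spherical \textsl{WILL}-membrane in a static spherical space-time lies on the
horizon, both as a test object and as a gravitating source.

This ``horizon straddling'' was subsequently studied in time-dependent spherical
backgrounds and with further bulk fields \cite{WILL2}. For a related family of
light-like branes it was established in Kerr-Newman and rotating cylindrical
backgrounds, with self-consistent solutions in the spherical and cylindrical
cases \cite{LL}. All these derivations start from a symmetric ansatz for the
embedding, and the Kerr-Newman brane of \cite{LL} is a test brane.

There is also a general theory of light-like shells \cite{BI}, including shells
on Killing horizons \cite{shells} and on the Kerr horizon \cite{Kerrshells}.
There the surface stress tensor is read off from the chosen gluing, and need not
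come from any matter action. Lagrangian null shells were studied in \cite{JKC},
where it was noticed that certain simple matter models couple only to isolated
horizons.

Here we remove the symmetry assumptions from the \textsl{WILL} model. Section 2
reduces all its equations in codimension one to a single scalar condition.
Sections 3 and 4 use that condition to decide which horizons carry a brane, for
$p=2$ and $p\geq4$ respectively. Section 5 includes the back-reaction and
constructs solutions with a Kerr-Newman exterior.

\section{Weyl-Invariant $p$-Branes of Codimension One}

\subsection{Action and Equations of Motion}

The action of \cite{source} is
\begin{equation}
S=-\int d^{p+1}\sigma\,\Phi(\varphi)\Bigl[\tfrac12\gamma^{ab}g_{ab}
-\sqrt{FF\gamma\gamma}\Bigr],\qquad
g_{ab}=\pa_aX^\mu\pa_bX^\nu G_{\mu\nu},
\label{action}
\end{equation}
where $F=dA$, $FF\gamma\gamma=F_{ab}F_{cd}\gamma^{ac}\gamma^{bd}$, and $\Phi$ is
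the Jacobian of $p+1$ auxiliary scalars. Our conventions are as follows.
\begin{itemize}
\item $p=2n$ and $D=p+2$. Both $G_{\mu\nu}$ and $\gamma_{ab}$ have signature
$(-,+,\ldots,+)$.
\item The fields are smooth, $X$ is an immersion, $\Phi\neq0$ and
$FF\gamma\gamma>0$.
\item The potentials $A_a$ and $\varphi$ need only exist locally. Already the
spherical membrane of \cite{source} has non-zero flux of $F$.
\item $\Sigma$ denotes a compact connected $p$-manifold without boundary.
\end{itemize}

It is convenient to use the Weyl-invariant densities
\begin{equation}
H^{ab}=\Phi\gamma^{ab},\qquad P=\tfrac12\Phi\sqrt{FF\gamma\gamma},\qquad
Y^{ab}=\frac{H^{ac}H^{bd}F_{cd}}{2P},
\end{equation}
which obey
\begin{equation}
4P^2=F_{ab}F_{cd}H^{ac}H^{bd}.
\label{P}
\end{equation}
The equations of motion for $\gamma^{ab}$, $A_a$ and $X^\mu$ become
\begin{gather}
P\,g_{ab}=F_{ac}F_{bd}H^{cd},\label{Eg}\\
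\pa_aY^{ab}=0,\label{EA}\\
\cE^\mu\equiv\pa_a\bigl(H^{ab}\pa_bX^\mu\bigr)
+H^{ab}\pa_aX^\nu\pa_bX^\lambda\,\Gamma^\mu_{\nu\lambda}=0.\label{EX}
\end{gather}
The trace of (\ref{Eg}) is $H^{ab}g_{ab}=4P$. It makes the bracket in
(\ref{action}) vanish, so the $\varphi$-equations hold automatically. Conversely,
a Lorentzian $H^{ab}$ and any choice of $\Phi>0$ give back
$\gamma^{ab}=H^{ab}/\Phi$.

We shall need one identity. Equation (\ref{Eg}) gives
$H^{ab}g_{bc}=2Y^{ad}F_{cd}$. Differentiating (\ref{P}) and using (\ref{Eg}) gives
$4\pa_cP=2Y^{ab}\pa_cF_{ab}+g_{ab}\pa_cH^{ab}$. Comparison with the derivative of
$H^{ab}g_{ab}=4P$, followed by $dF=0$, yields
\[
H^{ab}\pa_cg_{ab}=2Y^{ab}\pa_cF_{ab}=4Y^{ab}\pa_aF_{cb}.
\]
Hence, whenever (\ref{Eg}) holds,
\begin{equation}
G_{\mu\nu}\cE^\mu\pa_cX^\nu=\pa_a(H^{ab}g_{bc})-\tfrac12H^{ab}\pa_cg_{ab}
=2F_{cd}\,\pa_aY^{ad}.
\label{Noether}
\end{equation}

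\subsection{The Light-Like Constraint}

As observed in \cite{source}, $F_{ab}$ has a kernel in odd dimension, and by
(\ref{Eg}) this kernel lies in that of $g_{ab}$. For an immersion into a
Lorentzian manifold the kernel of $g_{ab}$ is at most one-dimensional. So the
world-volume $\cN$ is a null hypersurface, and the kernel of $F$ is exactly the
direction of its generators.

Choose coordinates $\sigma^a=(\tau,x^i)$ with $x^i$ constant along the generators,
and write $\ell=\pa_\tau X$, $\nabla_\ell\ell=\kappa\ell$. Then $g_{0a}=F_{0a}=0$,
and $dF=0$ gives $\pa_\tau F_{ij}=0$. Thus $F$ is a \emph{symplectic form on the
space of generators}. In a suitable $g$-orthonormal coframe at a point,
\begin{equation}
F=\sum_{k=1}^n\lambda_k^{-1}\,e^{2k-1}\wedge e^{2k},\qquad\lambda_k>0.
\label{normal}
\end{equation}
With $\Pi^{ij}$ the inverse of $F_{ij}$, put
\begin{equation}
\Lambda^{ij}=\Pi^{ik}\Pi^{jl}g_{kl},\qquad
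N_g(F)=\tfrac12g_{ij}\Lambda^{ij}=\sum_{k=1}^n\lambda_k^2 .
\end{equation}
Equation (\ref{Eg}) says precisely that $H^{ij}=P\Lambda^{ij}$. The right side of
(\ref{P}) is then $2P^2N_g(F)$, so that
\begin{equation}
N_{g(\tau)}(F)=2\qquad\text{at every point of }\cN .
\label{master}
\end{equation}
Up to this point $P$, $H^{0i}$ and $H^{00}$ are free.

\subsection{Solving the Remaining Equations}

Assume (\ref{master}). We have $Y^{ij}=PM^{ij}$ with
$M^{ij}=\frac12\Lambda^{ik}\Lambda^{jl}F_{kl}$, while
$Y^{0j}=\frac12H^{0k}F_{kl}\Lambda^{lj}$ is an invertible linear function of
$H^{0k}$. Equation (\ref{EA}) reads
\begin{equation}
\pa_\tau Y^{0j}=-\pa_i(PM^{ij}),\qquad\pa_jY^{0j}=0 .
\label{Y}
\end{equation}
Once it holds, (\ref{Noether}) shows that $\cE^\mu$ is normal to $\cN$, hence
proportional to $\ell^\mu$. It therefore suffices to contract (\ref{EX}) with a
covector $\hat n_\mu$ such that $\hat n_\mu\pa_aX^\mu=\delta_a^0$. This gives
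$\pa_aH^{a0}=H^{ab}(\nabla_a\hat n_\mu)\pa_bX^\mu$, which has the form
\begin{equation}
\pa_\tau H^{00}+\kappa H^{00}=\mathcal S .
\label{H00}
\end{equation}
Here $\mathcal S$ is linear in $P$, $Y^{0j}$ and $\pa_iY^{0j}$, with smooth
coefficients that do not depend on these unknowns. So $P$ is arbitrary, and the
other fields follow from it by two integrations along the generators.

It remains to arrange that $H^{ab}$ is Lorentzian, for which $P>0$ and $H^{00}<0$
suffice. Let $\cN=[0,\infty)\times\Sigma$, where $\tau$ need not be affine. Take
$P=f(\tau)P_0(x)$ with $f,P_0>0$, and
\[
Y^{0j}=\int_\tau^\infty f(\tau')\,\pa_i(P_0M^{ij})\,d\tau' .
\]
If $f$ decays fast enough, this integral converges with all its derivatives. It
solves both equations (\ref{Y}), because $M^{ij}$ is antisymmetric. By
compactness of $\Sigma$ there is a continuous function $c(\tau)$, independent of
$f$, with
\[
\Bigl|e^{\int_0^\tau\kappa}\,\mathcal S\Bigr|\leq
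c(\tau)\Bigl(f(\tau)+\int_\tau^\infty cf\,d\tau'\Bigr)P_0 .
\]
By Fubini's theorem the right side is integrable over $[0,\infty)$ for
sufficiently fast decay of $f$. The solution of (\ref{H00}) with a sufficiently
negative initial value then stays negative. We have proved:

\begin{result}
In any background, a codimension-one \textsl{WILL}-brane is a null hypersurface
whose space of generators carries a symplectic form $F$ obeying (\ref{master}).
Conversely, every null hypersurface $[0,\infty)\times\Sigma$ with such a form is
the world-volume of a smooth solution of (\ref{Eg})--(\ref{EX}).
\end{result}

The first assertion is local and does not use compactness.

\section{The \emph{WILL}-Membrane in an Arbitrary Background}

\subsection{Horizon Straddling}

Let $\theta=\pa_\tau\ln\sqrt g$, with $g=\det g_{ij}$, be the expansion of $\cN$.
We call $\cN$ a \emph{non-expanding horizon} if $\pa_\tau g_{ij}=0$
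(cf.\ \cite{ABL}). Every Killing horizon has this property.

For $p=2$ we have $N_g(F)=g/F_{12}^2$, so (\ref{master}) becomes
\begin{equation}
F_{12}(x)=\pm\sqrt{g/2}.
\label{F12}
\end{equation}
Such an $F$ exists if and only if $\Sigma$ is orientable and $\theta=0$. This is
the invariant content of the area conservation law found in gauge-fixed form in
\cite{source}. We now use Raychaudhuri's equation in the standard way. With
$\varsigma_{ij}$ the shear, it reads
\begin{equation}
\pa_\tau\theta=\kappa\theta-\frac{\theta^2}{p}-\varsigma_{ij}\varsigma^{ij}
-R_{\mu\nu}\ell^\mu\ell^\nu .
\label{Ray}
\end{equation}
If $\theta=0$ and $R_{\mu\nu}\ell^\mu\ell^\nu\geq0$, the last two terms vanish
separately.

\begin{result}
In any four-dimensional space-time, a null hypersurface $[0,\infty)\times\Sigma$
is a \textsl{WILL}-membrane if and only if $\Sigma$ is orientable and $\theta=0$.
If $R_{\mu\nu}\ell^\mu\ell^\nu\geq0$, then every \textsl{WILL}-membrane, closed or
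not, is a non-expanding horizon on which $R_{\mu\nu}\ell^\mu\ell^\nu=0$.
\end{result}

\subsection{Example: All Membranes in the Kerr-Newman Background}

Let $m>0$ and $\Delta=r^2-2mr+a^2+Q^2$. We recall two facts about the Kerr-Newman
metric \cite{Chandra}. Its Weyl tensor is of type D except where it vanishes,
which can happen only at $r=Q^2/m$. Where $\Delta\neq0$, each of its two
principal null congruences, parametrized by $\pm r$, has a complex divergence of
modulus $|r+ia\cos\vartheta|^{-1}\neq0$.

Suppose that an open piece of a membrane lies in the region $\Delta\neq0$. The
level sets of $r$ are not null there, so we may shrink the piece until the Weyl
tensor is non-zero on it. By Result 2 the piece is a non-expanding horizon, so
$\ell$ is a principal null direction \cite{ABL}. The complex divergence of the
corresponding congruence involves only derivatives along $\ell^\perp=T\cN$. It
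must therefore vanish on $\cN$, a contradiction.

Thus \emph{every \textsl{WILL}-membrane in Kerr-Newman space-time, of any shape,
lies in the horizons $\Delta=0$}. For $m^2<a^2+Q^2$ there is none, even locally.

\section{\emph{WILL}-Branes in Higher Dimensions}

\subsection{Example: An Expanding Brane in a Plane Wave}

For $n\geq2$ condition (\ref{master}) fixes $\sum\lambda_k^2$, whereas the volume
element is proportional to $\prod\lambda_k$. Result 2 then fails, even in vacuum.
Take
\[
ds^2=2\,d\tau\,dz+\sqrt2\cos\psi(\tau)\sum_{i=1}^2(dx^i)^2
+\sqrt{\tfrac2{n-1}}\,\sin\psi(\tau)\sum_{i=3}^{2n}(dx^i)^2 ,
\]
with periodic $x^i$ and $0<\psi<\pi/2$. On $z=0$ the form
$F=\sum dx^{2k-1}\wedge dx^{2k}$ obeys (\ref{master}) for any $\psi$. The only
non-trivial vacuum equation for this plane wave is
\[
\theta'+\tfrac12\bigl(\tan^2\psi+(n-1)\cot^2\psi\bigr)\psi'^2=0,\qquad
\theta=\bigl((n-1)\cot\psi-\tan\psi\bigr)\psi' .
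\]
For initial data with $\tan^2\psi\neq n-1$ and $\psi'\neq0$ this is a regular
ordinary differential equation, and its solution has $\theta\neq0$ on some
interval. By Result 1, the corresponding part of $z=0$ is a \textsl{WILL}-brane.

\subsection{Solving the Constraint on a Horizon}

We turn to the converse question: which non-expanding horizons carry a brane?
Now $g$ is a fixed metric on $\Sigma$, and we need a symplectic form for which
$N\equiv N_g$ is constant. The metric need not be compatible with any symplectic
form. We shall prove the following auxiliary statement.

\begin{quote}
$(*)$ \emph{Let $n\geq2$, let $F_0$ be a symplectic form on $\Sigma$, and let $s$
be a smooth function with compact support in a coordinate ball $U$. Then some
smooth symplectic form $F$ cohomologous to $F_0$ satisfies
$N(F)=\nu\equiv N(F_0)+s^2$.}
\end{quote}

The strategy, a rapid twist followed by an exact correction, goes back to Nash
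\cite{Nash}. The elliptic theory we use is standard \cite{GT}. We may assume that
$s$ is not identically zero.

Orient $\Sigma$ by $F_0^n$. For any two-form $F$ let $\Pf F=*F^n/n!$ and
\[
Z(F)=\Bigl(\sqrt\nu\,\Pf F,\ \frac{F^{n-1}}{(n-1)!}\Bigr),\qquad
\cQ(F)=\langle Z(F),Z(F)\rangle ,
\]
where $\langle(y,\eta),(y',\eta')\rangle=yy'-g(\eta,\eta')$ is a Lorentzian scalar
product. Then $\cQ$ is polynomial in $F$, and for non-degenerate $F$ it equals
$(\Pf F)^2(\nu-N(F))$. In the frame (\ref{normal}) the derivatives with respect
to $F$ are
\begin{equation}
\begin{split}
N'_F(\eta)&=-2\sum_k\lambda_k^3\,\eta_{2k-1,2k},\\
\cQ'_F(\eta)&=2(\Pf F)^2\sum_k\bigl((\nu-N(F))\lambda_k+\lambda_k^3\bigr)
\eta_{2k-1,2k}.
\end{split}
\label{deriv}
\end{equation}
When $N(F)\leq\nu$, both have the form $\frac12v^{ij}\eta_{ij}$ with a
non-degenerate bivector $v$. For such a $v$ and a function $h$, define the
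one-form $J_vh=g_{jl}v^{kl}\pa_kh\,dx^j$. Then
\begin{equation}
h\longmapsto\tfrac12v^{ij}(dJ_vh)_{ij}=v^{ij}\pa_i\bigl(g_{jl}v^{kl}\pa_kh\bigr)
\label{ell}
\end{equation}
is an elliptic operator, with positive definite leading coefficients and no term
of order zero.

\medskip\noindent\textbf{Step 1: a circle of pointwise solutions.}
On $U$ let $\xi=dx^1$, and consider covectors $w$ orthogonal to $\xi$. Since
$(\xi\wedge w)^2=0$,
\[
Z(F_0+\xi\wedge w)=Z_0+Z_1w
\]
is affine in $w$. The second component of $Z_1w$ is
$\xi\wedge w\wedge F_0^{n-2}/(n-2)!$. Multiplication by $F_0^{n-2}$ is injective
on two-forms, and $F_0$ has rank greater than two. Hence $Z_1w$ is a multiple of
$Z_0$ only for $w=0$.

By (\ref{deriv}), the functional
$w\mapsto\langle Z_0,Z_1w\rangle=\frac12\cQ'_{F_0}(\xi\wedge w)$ is non-zero at
each point. Its kernel is a vector bundle of rank $2n-2\geq2$ over the ball $U$.
The vector $Z_0$ is non-zero and causal, since
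$\langle Z_0,Z_0\rangle=s^2(\Pf F_0)^2$. A vector orthogonal to $Z_0$ and not
proportional to it is space-like, so $Z_1$ maps this kernel injectively to a
space-like subspace. We can therefore choose smooth one-forms $w_1,w_2,\zeta$ on
$U$ such that, for $I,J=1,2$,
\begin{gather*}
\langle Z_0,Z_1w_I\rangle=0,\qquad
\langle Z_1w_I,Z_1w_J\rangle=-(\Pf F_0)^2\delta_{IJ},\\
\langle Z_0,Z_1\zeta\rangle=\tfrac12,\qquad\langle Z_1w_I,Z_1\zeta\rangle=0 .
\end{gather*}
For $t\in S^1$ put $w=s(w_1\cos t+w_2\sin t)$ and
$\widehat F(x,t)=F_0+\xi\wedge w$. Then
\begin{equation}
\cQ(\widehat F)=0,\qquad\cQ'_{\widehat F}(\xi\wedge\zeta)=1,\qquad
\cQ'_{\widehat F}(\xi\wedge w)=-2s^2(\Pf F_0)^2 .
\label{loop}
\end{equation}
Where $s\neq0$, the null vector $Z(\widehat F)$ has positive product with the
time-like vector $Z_0$, so $\Pf\widehat F>0$. Elsewhere $\widehat F=F_0$. Thus
$\widehat F$ is non-degenerate on all of $\Sigma\times S^1$.

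\medskip\noindent\textbf{Step 2: the linear problem.}
Call a smooth function $r(x,t)$ on $\Sigma\times S^1$ \emph{admissible} if it is
independent of $t$ outside a compact subset of $U$. We claim that for every such
$r$ there are one-forms $\beta(x)$ and $\alpha(x,t)$, the latter compactly
supported in $U$, with
\begin{equation}
\cQ'_{\widehat F}\bigl(d\beta+\xi\wedge\pa_t\alpha\bigr)=r .
\label{cell}
\end{equation}

The form $w$ is proportional to $s$ and has zero mean in $t$. Together with
(\ref{deriv}), this shows that the mean of $\cQ'_{\widehat F}$ is
$-(\Pf F_0)^2N'_{F_0}$ plus $s^2$ times a smooth functional. Let $\bar r$ be the
mean of $r$, and let $O$ be a closed ball on which $s\neq0$. With $\beta=J_vh$
for the appropriate $v$, the equation
\[
-(\Pf F_0)^2N'_{F_0}(d\beta)=\bar r
\]
is of type (\ref{ell}). By the maximum principle and the Fredholm alternative,
its Dirichlet problem on the closure of $\Sigma\setminus O$ has a smooth
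solution. Extend $h$ smoothly into $O$.

The error made by this extension is supported in $O$, where we may divide by
$s^2$. So the mean of $r_1=r-\cQ'_{\widehat F}(d\beta)$ equals $s^2r_2(x)$ with
$r_2$ smooth on $U$. Set
\[
\pa_t\alpha=(r_1-s^2r_2)\,\zeta-\frac{r_2}{2(\Pf F_0)^2}\,w .
\]
The right side has zero mean and compact support in $U$, so it has a periodic
primitive with compact support in $U$. By (\ref{loop}) this solves (\ref{cell}).

\medskip\noindent\textbf{Step 3: an approximate solution.}
Let $\alpha_0=s(w_1\sin t-w_2\cos t)$. Substituting $t=x^1/\varepsilon$, define
\[
F_\varepsilon=F_0+d\Bigl(\varepsilon\alpha_0+\sum_{j=1}^{13}
\bigl(\varepsilon^j\beta_j+\varepsilon^{j+1}\alpha_j\bigr)\Bigr).
\]
On the $\alpha_j$ the exterior derivative acts as
$d_x+\varepsilon^{-1}\xi\wedge\pa_t$. Hence
$F_\varepsilon=\widehat F+O(\varepsilon)$, and $\cQ(F_\varepsilon)$ is a
polynomial in $\varepsilon$ with admissible coefficients and no constant term.
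For $1\leq j\leq13$ the coefficient of $\varepsilon^j$ is
$\cQ'_{\widehat F}(d\beta_j+\xi\wedge\pa_t\alpha_j)$ plus terms with lower
indices. Using (\ref{cell}) we cancel these coefficients one after another.
Writing $\|\cdot\|_0$ and $\|\cdot\|_2$ for the H\"older norms of $C^{0,1/2}$ and
$C^{2,1/2}$, we obtain
\begin{equation}
\|\cQ(F_\varepsilon)\|_0\leq C\varepsilon^{13}.
\label{err}
\end{equation}
Here and below $C$ is independent of $\varepsilon$. We also solve (\ref{cell})
with $r=1$ and put $A_\varepsilon=\beta+\varepsilon\alpha$. Then
$\cQ'_{F_\varepsilon}(dA_\varepsilon)=1+O(\varepsilon)$.

\medskip\noindent\textbf{Step 4: the exact solution.}
Let $v$ be the bivector of $\cQ'_{F_\varepsilon}$. It is uniformly non-degenerate
for small $\varepsilon$. Define
\[
\cT h=d\bigl(J_vh-hA_\varepsilon\bigr),\qquad Lh=\cQ'_{F_\varepsilon}(\cT h).
\]
The operator $L$ is uniformly elliptic, and its coefficient of order zero is
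$-\cQ'_{F_\varepsilon}(dA_\varepsilon)\leq-\frac12$. It is therefore invertible
on $\Sigma$, with $\sup|h|\leq2\sup|Lh|$. In the stretched coordinates
$x/\varepsilon$ the coefficients of $\varepsilon^2L$ are bounded in $C^1$
uniformly in $\varepsilon$. Schauder's estimate on unit balls in these
coordinates gives the first of the bounds
\[
\|h\|_2\leq C\varepsilon^{-3}\|Lh\|_0,\qquad
\|\cT h\|_0\leq C\varepsilon^{-2}\|h\|_2 .
\]
The second follows directly from the definition of $\cT$.

Write $\cQ(F_\varepsilon+\cT h)=\cQ(F_\varepsilon)+Lh+\mathcal R(h)$. The
remainder is a polynomial in $\cT h$ without constant or linear term, and its
coefficients have norm $O(\varepsilon^{-1})$. On the ball
$\|h\|_2\leq\varepsilon^9$ its Lipschitz constant is thus at most
$C\varepsilon^{-1}\varepsilon^{7}\varepsilon^{-2}=C\varepsilon^4$. The map
\[
h\longmapsto-L^{-1}\bigl(\cQ(F_\varepsilon)+\mathcal R(h)\bigr)
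\]
has Lipschitz constant $C\varepsilon$ there, and by (\ref{err}) it sends $0$ to
an element of norm at most $C\varepsilon^{10}$. For small $\varepsilon$ it is a
contraction of the ball.

Its fixed point gives a form
$F=F_\varepsilon+\cT h=\widehat F+O(\varepsilon)$ which is non-degenerate, is
cohomologous to $F_0$, and satisfies $\cQ(F)=0$. The last equation is a smooth
second-order equation for $h\in C^{2,1/2}$ and is elliptic at the solution. Hence
$h$ is smooth, which proves $(*)$.

\subsection{Which Horizons Carry a Brane}

Let $F_0$ be any symplectic form on $\Sigma$. Choose a constant $c>\max N(F_0)$
and finitely many smooth functions $\chi_l$, supported in coordinate balls, with
$\sum\chi_l^2=1$. Apply $(*)$ successively with $s_l=\chi_l\sqrt{c-N(F_0)}$. The
outcome is a symplectic form $F$ with $N(F)=c$, so $\sqrt{c/2}\,F$ obeys
(\ref{master}). Combining this with Result 1, and with Result 2 for $p=2$, we
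find:

\begin{result}
For every even $p$, a non-expanding horizon $[0,\infty)\times\Sigma$ in a
$(p+2)$-dimensional space-time is the world-volume of a smooth
\textsl{WILL}-brane if and only if $\Sigma$ admits a symplectic form.
\end{result}

Neither the metric of $\Sigma$ nor the bulk field equations enter this criterion.
For $p\geq4$ the manifolds $S^p$ and $S^1\times S^{p-1}$ have no second
cohomology. So no \textsl{WILL}-brane covers a Schwarzschild-Tangherlini,
Myers-Perry, de Sitter or black ring horizon in even $D\geq6$. Horizons with
cross-section $T^p$, $S^2\times T^{p-2}$ or $\mathbb{CP}^n$ always carry one,
however distorted they are.

\section{The \emph{WILL}-Membrane Coupled to Gravity and Electromagnetism}

\subsection{General Junction Conditions}

In $D=4$ the coupled action of \cite{source} is the sum of (\ref{action}) and
\[
\int d^4x\sqrt{-G}\Bigl[\frac R{16\pi G_N}-\frac14\cF_{\mu\nu}\cF^{\mu\nu}\Bigr]
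-q\int d^3\sigma\,\varepsilon^{abc}\cA_aF_{bc},
\]
with $\cF=d\cA$, $\cA_a=\cA_\mu\pa_aX^\mu$ and $\varepsilon^{012}=1$. The membrane
enters the bulk equations through
\begin{align*}
\sqrt{-G}\,T^{\mu\nu}_{\rm brane}
&=-\int d^3\sigma\,\delta^{(4)}(x-X)\,H^{ab}\pa_aX^\mu\pa_bX^\nu,\\
\pa_\mu\bigl(\sqrt{-G}\,\cF^{\mu\nu}\bigr)
&=q\int d^3\sigma\,\delta^{(4)}(x-X)\,\varepsilon^{abc}F_{bc}\,\pa_aX^\nu .
\end{align*}
Equation (\ref{Eg}) is unchanged, and so is (\ref{F12}). We take the upper sign
there, the lower one being equivalent to $q\to-q$. With $\hat q=\sqrt2\,q$, the
other two membrane equations are
\begin{equation}
\pa_a\bigl(Y^{ab}-q\,\varepsilon^{abc}\cA_c\bigr)=0,\qquad
\cE^\mu=\hat q\sqrt g\,\cF^\mu{}_\nu\ell^\nu .
\label{charged}
\end{equation}

We seek $G_{\mu\nu}$ and $\cA_\mu$ continuous, and smooth on each side up to
$\cN$. We write $[f]=f_+-f_-$ and $\bar f=\frac12(f_++f_-)$. As usual for thin
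shells, and as in \cite{LL}, the connection and the Maxwell field in
(\ref{charged}) are taken at their mean values. In Gaussian null coordinates on
each side,
\begin{equation}
ds^2=2\,d\tau\bigl(dz-z\kappa\,d\tau-2z\,\omega_i\,dx^i\bigr)
+(g_{ij}+2zK_{ij})\,dx^idx^j+O(z^2),
\label{GNC}
\end{equation}
where the remainder does not contain $dz$, and $z>0$ is the exterior ($+$) side.
Put $\omega=\kappa\,d\tau+\omega_idx^i$ and $K=g^{ij}K_{ij}$. The symbols
$|\omega|^2$ and $\dv\omega$ refer to the components $\omega_i$ and the metric
$g_{ij}$. At $z=0$ one has $\Gamma^0_{0a}=\omega_a$ and $\Gamma^0_{ij}=-K_{ij}$.

Since $\theta=0$, equation (\ref{Ray}) on either side gives $\pa_\tau g_{ij}=0$
and $\cF_{0i}=0$ on $\cN$. Let $E=\cF_{0z}$ and $B=\cF_{12}/\sqrt g$ be the normal
electric and magnetic fields. Continuity of $\cA_\mu$ gives $[B]=0$, and the
singular part of Maxwell's equations is $[E]=\hat q$.

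The singular part of the Ricci tensor is
$\delta(z)\bigl([\Gamma^z_{\mu\nu}]-\delta^z_\nu[\Gamma^\lambda_{\lambda\mu}]\bigr)$.
Its only non-zero components are $R_{za}=-[\omega_a]\delta(z)$ and
$R_{zz}=-[K]\delta(z)$. The singular part of Einstein's equations is therefore
equivalent to (cf.\ \cite{BI})
\begin{equation}
H^{00}=\frac{\sqrt g\,[K]}{8\pi G_N},\qquad
H^{0i}=\frac{\sqrt g\,g^{ij}[\omega_j]}{8\pi G_N},\qquad
H^{ij}=-\frac{\sqrt g\,[\kappa]\,g^{ij}}{8\pi G_N}.
\label{H}
\end{equation}
We now impose the three membrane equations on (\ref{H}).

\begin{itemize}
\item \emph{The $\gamma^{ab}$-equation.} Here $\Lambda^{ij}=2g^{ij}$, so
(\ref{Eg}) holds with $P=-\sqrt g\,[\kappa]/16\pi G_N$. We need $[\kappa]\neq0$,
and the tension has the sign of $-[\kappa]$. The spatial block of
$\gamma^{ab}=H^{ab}/\Phi$ is positive definite. Hence $\gamma^{ab}$ is Lorentzian
exactly when its Schur complement is negative, that is, when
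$|[\omega]|^2+[\kappa][K]>0$.

\item \emph{The $A_a$-equation.} From (\ref{H}) and (\ref{F12}) we get
$Y^{ab}=-\varepsilon^{abc}[\omega_c]/(8\sqrt2\,\pi G_N)$. The first equation
(\ref{charged}) thus says that $[\omega]+8\pi G_N\hat q\,\cA$ is closed on $\cN$.

\item \emph{The $X^\mu$-equation.} Since $\cF_{0i}=0$, the vector
$\pa_aY^{ad}=q\,\varepsilon^{adc}\pa_a\cA_c$ has only a $0$-component. By
(\ref{Noether}), which holds for the mean connection too, $\cE^\mu$ is
proportional to $\ell^\mu$. So is the force term, because
$\cF^\mu{}_\nu\ell^\nu=-E\ell^\mu$. The one remaining component is
\[
\pa_\tau[K]+\dv[\omega]+\bar\kappa[K]+2g^{ij}\bar\omega_i[\omega_j]
+[\kappa]\bar K=-8\pi G_N[E]\bar E .
\]
On the other hand, the trace of the $ij$ Einstein equations at $z=\pm0$ is the
standard horizon identity (cf.\ Eq.~(3.7) of \cite{ABL})
\begin{equation}
\pa_\tau K+\kappa K=W\equiv\tfrac12R^{(2)}-4\pi G_N(E^2+B^2)
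-\dv\omega-|\omega|^2,
\label{W}
\end{equation}
where $R^{(2)}$ is the scalar curvature of $g_{ij}$. The jump of (\ref{W}) is
exactly the preceding equation. So the $X^\mu$-equation holds automatically.
\end{itemize}

\begin{result}
Let two electrovacuum regions be joined along a null hypersurface $\cN$, with
continuous metric and potential. They solve the
Einstein-Maxwell-\textsl{WILL}-membrane equations if and only if $\cN$ is a
non-expanding horizon and
\begin{gather}
[E]=\hat q,\qquad d[\omega]=-8\pi G_N\,\hat q\,B\sqrt g\,dx^1\wedge dx^2,
\label{J1}\\
[\kappa]\neq0,\qquad|[\omega]|^2+[\kappa][K]>0 .\label{J2}
\end{gather}
The membrane fields are then fixed, up to gauge, by (\ref{F12}) and (\ref{H}).
The tension is positive exactly when $[\kappa]<0$.
\end{result}

Integrating (\ref{J1}) over a compact cross-section shows that a charged membrane
cannot enclose magnetic charge. A neutral membrane leaves the rotational
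curvature $d\omega$ of the horizon continuous.

\subsection{Stationary Solutions}

To construct interiors we use a theorem of R\'acz \cite{Racz}. Prescribe on a
two-surface a smooth metric, a one-form (the connection of the normal bundle) and
two functions $E,B$. Then there is a smooth electrovacuum solution with a
bifurcate Killing horizon that induces these data on its bifurcation surface. It
is defined near that surface, in the domain of dependence of the horizon.

Take the future part of this solution. Introduce coordinates (\ref{GNC}) based on
a cross-section of one branch of the horizon, at a small constant affine distance
from the bifurcation surface, with $\pa_\tau$ the Killing field. For compact
$\Sigma$ we obtain $\tau$-independent fields in a layer $-z_0<z\leq0$, which
therefore solve the equations for all $\tau$. The quantities
$g_{ij},\omega_i,E,B$ are constant along the generators, so they take the
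prescribed values. Rescaling the Killing field makes $\kappa_-$ any positive
constant.

Now let the exterior be any electrovacuum solution bounded by a Killing horizon
with cross-section $\Sigma$, constant $\kappa_+>0$ and no magnetic charge. Write
$B\sqrt g\,dx^1\wedge dx^2=d\cA_\Sigma$. For a function $f$ on $\Sigma$ and a
constant $k>0$, $k\neq1$, choose the interior with the same $g_{ij}$ and $B$, and
with
\begin{equation}
E_-=E_+-\hat q,\qquad\kappa_-=k\kappa_+,\qquad\omega_{-i}=\omega_{+i}+b_i,\qquad
b=8\pi G_N\hat q\,\cA_\Sigma+df .
\label{data}
\end{equation}
The two Maxwell fields have the same pull-back to $\cN$, so their potentials can
be matched by a gauge transformation. Conditions (\ref{J1}) hold by construction.
By (\ref{W}) we have $K_\pm=W_\pm/\kappa_\pm$, so (\ref{J2}) becomes
\begin{equation}
|b|^2+(k-1)\Bigl(\frac{W_-}k-W_+\Bigr)>0\qquad\text{on }\Sigma .
\label{ineq}
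\end{equation}

At a zero of $b$ we have $W_--W_+=4\pi G_N[E^2]-\dv b$. Suppose that
\begin{equation}
\dv b<4\pi G_N[E^2]\qquad\text{at every zero of }b .
\label{sink}
\end{equation}
Then $W_-/k-W_+>0$ on a fixed neighbourhood of these zeros for all $k$ close to
$1$. Outside that neighbourhood $|b|^2$ has a positive lower bound, while the
second term of (\ref{ineq}) is $O(k-1)$. So (\ref{ineq}) holds for all $k>1$
sufficiently close to $1$. These solutions have $[\kappa]<0$, that is, positive
tension.

\subsection{Example: A Membrane with a Kerr-Newman Exterior}

On the outer horizon of a Kerr-Newman solution with $m^2>a^2+Q^2$ and $aQ\neq0$
we may take
\[
\cA_\Sigma=c_0\,\frac{\sin^2\vartheta\,d\phi}{r_+^2+a^2\cos^2\vartheta},
\]
where $\phi$ is the co-rotating angle and $c_0$ is a non-zero multiple of
$aQr_+$. This form is divergence-free and vanishes only at the poles. Let
$q\neq0$ and $f=c_1\cos^2\vartheta$. Since $df$ has no $d\phi$ component, $b$
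also vanishes only at the poles. There $g_{\vartheta\vartheta}=r_+^2+a^2$, so
\[
\dv b=-\frac{4c_1}{r_+^2+a^2}.
\]
Hence (\ref{sink}) holds for all sufficiently large $c_1$.

\begin{result}
For every subextremal Kerr-Newman solution with $aQ\neq0$ and every $q\neq0$, the
Einstein-Maxwell-\textsl{WILL}-membrane system has an exact solution with the
following properties. Its exterior is the given Kerr-Newman exterior. A membrane
of positive tension lies on the future event horizon. The interior is a smooth
electrovacuum layer behind the horizon. The whole configuration is invariant
under the Killing flow that generates the horizon.
\end{result}

If $\hat q$ is chosen equal to the average of $E_+$ over $\Sigma$, the membrane
carries the entire charge of the black hole. This is the rotating counterpart of
the solution of \cite{source}.

In the spherical case itself one can take $b=0$ and $E_-=0$, so that the interior
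is Schwarzschild. Then (\ref{ineq}) reads $1<k<(1-Q^2/r_+^2)^{-1}$. Using the
same advanced time and radius on both sides corresponds to the upper endpoint,
where $[K]=0$ and $\gamma^{ab}$ degenerates. A regular intrinsic metric therefore
requires a constant relative rescaling of the two Killing times.

\section{Conclusions and Outlook}

The relation between \textsl{WILL}-branes and horizons does not depend on
symmetry, but it does depend on the dimension.
\begin{itemize}
\item In codimension one the dynamics reduces to the scalar condition
(\ref{master}) on a symplectic form.
\item In $D=4$ the null energy condition forces every membrane onto a
non-expanding horizon. In higher dimensions there are expanding branes even in
vacuum.
\item A non-expanding horizon with compact cross-section carries a brane exactly
when the cross-section is symplectic.
\item With back-reaction in $D=4$, conditions (\ref{J1})--(\ref{J2}) are necessary
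and sufficient, and they admit rotating solutions of positive tension.
\end{itemize}

The interiors in Result 5 are constructed only in a layer behind the horizon. We
have not determined their maximal extension or their stability. Other open
problems are the classification of the expanding branes with $p\geq4$ and the
dynamics in higher codimension, where (\ref{EX}) has more than one independent
component.

\end{document}
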